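# Limits of Severi varieties in degenerations with triple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $\delta$, the limit of the Severi variety of $\delta$-nodal curves in a semistable degeneration of surfaces endowed with a $\delta$-very ample line bundle. We also allow $A_n$ points on the central fibre and nodes on the total space. All components and all multiplicities are found; those coming from triple points are given by counts of tropical trees in a triangle. As an application we show that, for a sufficiently ample line bundle, the good models conjectured by Ciliberto and Dedieu exist if and only if the central fibre has no triple point.

## Introduction

This paper is concerned with the following problem.

**Question A.** *Let $f:S\to\Delta$ be a degeneration of smooth projective surfaces over a disc, and $\mathcal L$ a line bundle on $S$. What is the limit, as $t$ tends to $0$, of the Severi variety $V_\delta(S_t,\mathcal L_t)$ of $\delta$-nodal curves in $|\mathcal L_t|$?*

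The classical part of the answer is due to Ran [Ra] and to Caporaso and Harris [CH]. A curve on $S_0$ having contact of order $m$ with a double curve may absorb $m-1$ nodes there, and it then counts $m$ times. This principle was developed in [Ga, GK], and a recent account is [BC]. It concerns curves that avoid the triple points of $S_0$, and in general it gives only part of the limit.

Ciliberto and Dedieu [CD] answered Question A for plane sections of quartics degenerating to a tetrahedron or to a Kummer surface. They found in particular that a plane through a vertex of the tetrahedron counts three times as a limit of tangent planes. Their method is to modify the family into a *good model*, on which the classical principle accounts for the whole limit, and to check this against known Severi degrees. They conjectured that good models exist under suitable hypotheses, which they left to be found.

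We answer Question A for all $\delta$, under the positivity hypothesis that is customary in Göttsche's enumeration of nodal curves [KST].

**Theorem B.** *Let $f:S\to\Delta$ be a flat projective family of surfaces, smooth over $\Delta^*$. Assume that at each point of $S_0$ the total space has one of the equations in the table below. Let $\mathcal L$ be a line bundle such that $h^0(\mathcal L_t)$ is constant and $\mathcal L_0$ is $\delta$-very ample. Then, as cycles in $|\mathcal L_0|$,*
$$\lim_{t\to0}V_\delta(S_t,\mathcal L_t)=\sum_V\mu(V)\,V .$$
*Here $V$ ranges over the irreducible subvarieties of codimension $\delta$ whose general member is admissible of weight $\delta$, and $\mu(V)$ is the product of the local multiplicities of that member.*

The precise definitions are in §2. They may be summarized as follows.

| | Equation of $S$ | Admissible germs | Local multiplicity |
|---|---|---|---|
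| (a) | $x=t$ | smooth points and nodes | $1$ |
| (b) | $xy=t$ | $m$-tacnodes | $m$ |
| (c) | $xyz=t$ | unions of balanced clusters of branches | a product of tropical counts |
| (d) | $xy=z^n+t$ | branches on which $z$ has order $1$, and $x$ has orders $i_1,\dots,i_k$ | the dimension of the zero weight space of the $\mathrm{SL}_n$-module $\bigotimes_j\bigwedge^{i_j}\mathbf C^n$ |
| (e) | $xy=tz$ | branches transverse to the double curve | $1$ |

Types (a)–(c) cover all semistable degenerations. Types (d) and (e) are needed for pencils of surfaces in $\mathbf P^3$ such as those of [CD]. The main point is (c), where infinitely many kinds of germs occur. For instance $x^a+y^b+z^c=0$, with $a,b,c$ pairwise coprime, has multiplicity $ab+bc+ca$.

One might expect sufficient ampleness to be a suitable hypothesis in the conjecture on good models. It is not.

**Theorem C.** *Let $f:S\to\Delta$ be a projective semistable degeneration of surfaces, $\delta\geqslant1$, and $\mathcal L$ a sufficiently high power of a relatively ample line bundle. Then $f$ has a $\delta$-good model if and only if $S_0$ has no triple point.*

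The proof of Theorem B has two halves. First, a tangent space computation shows that only rational curves are contracted when a nodal curve tends to a general point of the limit. This argument goes back to Zariski for smooth surfaces, and we use $\delta$-very ampleness as in [KST]. Second, we count the ways of inserting these rational curves, and show that each way deforms uniquely.

At a triple point the count is done by comparison with a toric problem. We rely there on the logarithmic method of Nishinou and Siebert [NS], and on Mikhalkin's multiplicities and Menelaus relation [Mi1, Mi2]. For $n=2$, the count in (d) gives the binomial coefficients familiar from [AB].

The logarithmic degeneration formulae of [ACGS, Rg] also allow triple points. They decompose virtual classes, which are not those of the Severi varieties when $p_g>0$, and they do not identify the curves that are actual limits. The obstruction theory we use is local, so no hypothesis on the surfaces is required.

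The positivity hypothesis is a real restriction. For $\mathcal O(n)$ on surfaces in $\mathbf P^3$ it holds when $\delta\leqslant n$. Theorem B therefore does not contain the results of [CD] on bitangent and tritangent planes. Nor does it settle the irreducibility questions on $K3$ surfaces raised there.

The paper is organized as follows. Admissible curves are defined in §2, and §3 collects the results we quote, along with a lemma on divisors. The two halves of the argument occupy §§4 and 5. Theorem B is proved in §6, and Theorem C in §7.

## 1 – Conventions

The ground field is $\mathbf C$, and $t$ is the coordinate on $\Delta$. We write $K$ for the field of Puiseux series in $t$. We set $R=\mathbf C[[\tau]]$ with $\tau^e=t$, where $e$ is always taken sufficiently divisible.

The Severi variety $V_\delta$ is the closure of the set of curves having exactly $\delta$ nodes and no other singularity. Reducible curves are allowed; this makes no difference for high powers of an ample bundle.

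A line bundle $L$ on a projective scheme is *$\delta$-very ample* if $H^0(L)\to H^0(L|_Z)$ is onto for every subscheme $Z$ of length at most $\delta+1$.

## 2 – Admissible curves and their multiplicities

### 2.1 – Setting

Let $f:S\to\Delta$ and $\mathcal L$ be as in Theorem B. The equations (a)–(e) refer to local analytic coordinates, which we fix once and for all at the finitely many points of types (c), (d), (e).

Let $\mathcal V_\delta\subset\mathbf P(f_*\mathcal L)$ be the closure of the Severi variety of the generic fibre. The limit in Theorem B is the cycle of the central fibre of $\mathcal V_\delta$. It is called the crude limit Severi variety in [CD].

We denote by $\sigma$ the local generator of $\omega_{S_0}$ given by the Poincaré residue. Up to a sign, it is as follows:

- in types (b) and (e), it is $\frac{dx}x\wedge dz$ on $y=0$, and $-\frac{dy}y\wedge dz$ on $x=0$;
- in type (c), it is $\frac{dx}x\wedge\frac{dy}y$ on $z=0$, and cyclically on the other two planes;
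- in type (d), it is $\frac{dx}x\wedge dz=-\frac{dy}y\wedge dz$.

### 2.2 – Clusters

An effective Cartier divisor $C\subset S_0$ is *simple* if it is reduced and contains no double curve of $S_0$. We write $\tilde C$ for its normalization.

A *clustering* of $C$ is a partition, at each point $p\in C$, of the set of branches of $C$ at $p$ into subsets called *clusters*. Let $\hat C$ be the seminormal curve obtained from $\tilde C$ by identifying the origins of the branches in each cluster, and let $\pi:\hat C\to C$ be the natural map. The *weight* of the clustering is
$$\sum_p\delta_p,\qquad\text{where }\ \delta_p=\dim(\pi_*\mathcal O_{\hat C}/\mathcal O_C)_p .$$

The sheaf $\omega_{\hat C}$ consists of the forms on $\tilde C$ with at most simple poles at the origins of the branches, and with residues adding up to zero in each cluster. As $C$ is Gorenstein, we may write
$$\pi_*\omega_{\hat C}=I\cdot\omega_C$$
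for an ideal $I\subset\mathcal O_C$. By duality, $I$ has colength $\delta_p$ at $p$. Note that $I$ determines the clustering.

If $G$ is a local equation of $C$, we identify $\mathcal O_C$ with $\omega_C$ by $h\mapsto h\sigma/dG$. This identifies $I$ with $\pi_*\omega_{\hat C}$.

### 2.3 – Branches at a triple point

Let $B$ be a branch of $C$ at a point of type (c), lying in the plane $z=0$. Let $a,b\geqslant1$ be the orders of $x,y$ on $B$. We set
$$w_B=\gcd(a,b),\qquad u_B=(a,b,-a-b),\qquad \chi_B=y^{a/w_B}/x^{b/w_B}.$$
The *coefficient* $c_B\in\mathbf C^*$ is the value of $\chi_B$ at the origin of $B$. For branches in the other two planes, we permute $(x,y,z)$ cyclically.

**Definition 2.1.** A cluster $\mathbf B$ at a triple point is *closed* if
$$\prod_{B\in\mathbf B}\chi_B^{w_B}=1\quad\text{as a Laurent monomial},\qquad\text{and}\qquad\prod_{B\in\mathbf B}(-c_B)^{w_B}=1.\tag{2.1}$$
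Let $d(\mathbf B)$ be the greatest common divisor of the $w_B$. A closed cluster is *balanced* if
$$\prod_{B\in\mathbf B}c_B^{\,w_B/d(\mathbf B)}=(-1)^{\sum w_B}.\tag{2.2}$$
A cluster at a point of type (b) is *closed* if its branches on the two sides have the same total contact with the double curve.

A closed cluster at a triple point has branches in all three planes. It is automatically balanced if $d(\mathbf B)=1$.

Let $\Pi\subset\mathbf R^3$ be the plane $v_x+v_y+v_z=1$, and let $\Theta\subset\Pi$ be the triangle with vertices the basis vectors $e_x,e_y,e_z$. For $B$ in the plane $z=0$ as above, set $e_B=e_z$, and let
$$m_B=av_y-bv_x$$
be the valuation of $\chi_B^{w_B}$. This function vanishes on the line $e_B+\mathbf Ru_B$, and its linear part is $\det(u_B,\cdot)$. For a closed cluster one has $\sum m_B=0$, hence also $\sum u_B=0$.

A *tropical curve of type $\mathbf B$* is a metric tree without vertices of valence $2$, with one unbounded leg for each $B\in\mathbf B$, together with a map to $\Pi$. This map must be affine with integral slope on each edge, balanced at the vertices, and of slope $-u_B$ on the leg $B$. The function $m_B$ is constant on that leg, and its value is the *moment* of the leg.

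Choose a general real vector $(\varepsilon_B)$ with $\sum\varepsilon_B=0$. For small $\lambda>0$, the tropical curves with moments $\lambda\varepsilon_B$ are trivalent and finite in number, and they depend affinely on $\lambda$. Call such a curve *inner* if all its vertices tend to interior points of $\Theta$ as $\lambda\to0$. We set
$$N(\mathbf B)=\sum_{\Gamma\ \text{inner}}\ \prod_{v\ \text{vertex of}\ \Gamma}|\det(u_v,u'_v)|,$$
where $u_v,u'_v$ are the slopes of two of the edges at $v$. We shall see in §5.2 that this number does not depend on $(\varepsilon_B)$.

### 2.4 – Admissible curves

**Definition 2.2.** A clustering of a simple curve $C$ is *admissible* if the following holds at each $p\in C$, according to the type of $p$. We define the local multiplicity $\mu_p$ at the same time.

(a) $C$ is smooth or has a node, and each branch is a cluster. We set $\mu_p=1$.

(b) $C$ has one smooth branch on each side, with the same contact $m\geqslant1$ with the double curve, and these two branches form one cluster. Then $\delta_p=m-1$, and we set $\mu_p=m$.

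(c) Every cluster is balanced. We set $\mu_p=\prod_{\mathbf B}d(\mathbf B)N(\mathbf B)$.

(d) Each branch $B$ is a cluster, and $\operatorname{ord}_Bz=1$. We let $\mu_p$ be the number of ways of choosing subsets $M_B\subset\{1,\dots,n\}$ with $|M_B|=\operatorname{ord}_Bx$, in such a way that all elements of $\{1,\dots,n\}$ are used equally often.

(e) Each branch is a cluster, and is smooth and transverse to the double curve. We set $\mu_p=1$.

A curve is *admissible of weight $\delta$* if it has an admissible clustering of weight $\delta$.

For the general member of a subvariety $V$ as in Theorem B, this clustering is unique, by Proposition 4.1. We set $\mu(V)=\prod_p\mu_p$. A subvariety with $\mu(V)=0$, if there is one, is not part of the limit.

**Example 2.3.** Suppose $C$ has one branch in each plane at a triple point, and that its equation has orders $a,b,c$ on the three axes. There is a single tropical curve, with vertex proportional to $(1/a,1/b,1/c)$. If the three branches form a balanced cluster, then
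$$\mu_p=\gcd(a,b,c)\,(ab+bc+ca).$$
Thus $x^a+y+z=0$, which has weight $a$, has multiplicity $2a+1$. The case $a=1$ is the one met in [CD].

Condition (2.2) cannot be omitted. Add general cubic terms to
$$x^2+y^2+z^2-2(xy+yz+zx)\qquad\text{and to}\qquad(x+y+z)^2 .$$
Both curves have three cuspidal branches, with the same vectors $u_B$. The first has multiplicity $24$, and the second is not admissible.

**Example 2.4.** At a triple point, the curve $z+q(x,y)=0$, with $q$ a general quadratic form, has four branches, weight $3$, and multiplicity $4\cdot4=16$.

At a node of $S_0$, the curve cut out by a general form of degree $k$ has weight $k^2$ and multiplicity $\binom{2k}k$.

## 3 – Auxiliary results

We shall use the following three known results.

**Proposition 3.1** ([KST, Prop. 2.1]). *Let $L$ be $\delta$-very ample on a smooth projective surface. A general $\delta$-dimensional linear subsystem of $|L|$ contains finitely many $\delta$-nodal curves, each with multiplicity one. Its other members are reduced, with total $\delta$-invariant less than $\delta$.*

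**Proposition 3.2** ([GS, AC, Ka]). *Let $X\to\mathbf A^1$ be a proper toric degeneration. The stable logarithmic maps of genus $0$ to $X/\mathbf A^1$ with given class and contact orders form a logarithmic Deligne–Mumford stack of finite type.*

*For a logarithmic map $g$ from a logarithmic curve $D$ to a log smooth target, consider the complex of relative logarithmic tangent sheaves*
$$E_g=[\,T_D\to g^*T\,],$$
*placed in degrees $0$ and $1$. The groups $\mathbb H^0(E_g)$, $\mathbb H^1(E_g)$, $\mathbb H^2(E_g)$ govern respectively the automorphisms of, the choices of, and the obstructions to liftings of $g$ over a strict small extension.*

**Proposition 3.3** ([MS, §§3.6 and 6.4]).

(i) *Let $Y,Y'$ be subvarieties of a torus over $K$. Translate $Y'$ by an element of valuation zero with general residue. The tropicalization of the intersection is then the stable intersection of $\operatorname{trop}Y$ and $\operatorname{trop}Y'$, multiplicities included. It is computed by a small general displacement, each point being counted with its lattice index and the multiplicities of the two cells.*

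(ii) *The variety $M_{0,k}$ is closed in its intrinsic torus, and its tropicalization is the space of metric trees with $k$ legs. The maximal cones have multiplicity one, and the lengths of the bounded edges are integral coordinates on them.*

For $p\in S_0$, let $\hat S_p$ be the spectrum of the completed local ring of $S\times_\Delta\operatorname{Spec}R$ at $p$. It is normal.

**Lemma 3.4.** *Let $p$ be of type (b) or (c). Let $W\subset\hat S_p$ be an effective Weil divisor containing no double curve of the central fibre. Then $W$ is Cartier. If its central fibre is reduced, then the branches of this fibre form a closed cluster.*

**Proof.** Since $\hat S_p$ is a completed toric singularity, its class group is generated by the toric divisors. These are the components $Q_i$ of the central fibre. So $W+\sum n_iQ_i$ is principal for some integers $n_i$.

At the generic point of $Q_i\cap Q_j$ the divisor $W$ is absent, and there is an $A_{e-1}$ singularity. Hence $n_i\equiv n_j \pmod e$. Now $\sum Q_i$ is the divisor of $\tau$, and each $eQ_i$ is the divisor of a coordinate. Thus $W$ is principal.

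Let $G$ be the equation of the central fibre of $W$. In type (b), both total contacts equal the order of $G$ on the double curve.

In type (c), a branch in $z=0$ has an equation with initial form $(y^{a/w_B}-c_Bx^{b/w_B})^{w_B}$. Therefore the leading term of $G$ on the $x$-axis, divided by its leading term on the $y$-axis, equals $\prod(-c_B/\chi_B)^{w_B}$, the product being over the branches in $z=0$. Multiplying the three identities of this kind gives (2.1). $\square$

## 4 – The general member of a component of the limit

Let $V\subset|\mathcal L_0|$ be an irreducible subvariety of codimension $\delta$, and $C$ a general member of $V$. Let $T\subset H^0(\mathcal L_0)$ be the affine tangent space of $V$ at $C$. It has codimension $\delta$, so $\delta$-very ampleness gives:

$(*)$ *The sections in $T$ do not all vanish on a subscheme of length greater than $\delta$.*

In particular $C$ is simple. Indeed, if $C$ contained a component of $S_0$, a double curve, or a multiple curve, then all sections in $T$ would vanish on it.

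**Proposition 4.1.** *Suppose that $C$ has a clustering of weight at least $\delta$, all of whose clusters at points of types (b) and (c) are closed. Then the weight is $\delta$, and $T$ is the space of sections vanishing on the scheme defined by $I$. In particular the clustering is unique. Moreover:*

(i) *conditions (a), (b) and (d) of Definition 2.2 hold;*

(ii) *at a point of type (e), each branch is smooth and is a cluster;*

(iii) *for each cluster at a triple point, the map $C\mapsto(c_B)$ is a submersion from $V$ to the variety $\prod(-c_B)^{w_B}=1$.*

**Proof.** Since $C$ is general, the family is equisingular near $C$. Along an arc $G_s$ in $V$, the branches of $C$ at $p$ have simultaneous parametrizations $\gamma_s(\zeta)$, with a common origin $\gamma_s(0)=p_s$ and with constant multiplicities and contact orders. The relations (2.1) persist along the arc.

We use a dot for $\partial/\partial s$ at $s=0$. Differentiating $G_s\circ\gamma_s=0$ shows that the form $\xi=\dot G\sigma/dG$ is given on each branch, up to a global sign, by
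$$\xi=\gamma^*(\iota_{\dot\gamma}\sigma).\tag{4.1}$$
Let us compute it in each type, up to sign.

(a) The form $\xi$ is regular, with value $\sigma(\dot p,\gamma'(0))\,d\zeta$ at the origin.

(b) On a branch in $y=0$ we may take $x=\zeta^m$ for all $s$. Then $\xi=m\dot z\,d\zeta/\zeta$. So the residue is $m\dot z(0)$ on this side, and $-m\dot z(0)$ for a branch of contact $m$ on the other side. The number $\dot z(0)$ is common to all branches at $p$.

(c) On a branch in $z=0$ one has $\xi=\frac{\dot y}y\frac{dx}x-\frac{\dot x}x\frac{dy}y$. It has at most a simple pole, with residue $w_B\dot c_B/c_B$.

(d) One has $\xi=\frac{\dot x}x\,dz-\dot z\,\frac{dx}x$, or the same with $y$ if $x$ vanishes on the branch. It vanishes to order at least $\operatorname{ord}z-1$.

(e) The formula is that of (b), with $\dot z(0)=0$. So $\xi$ is regular, and it vanishes at the origin if the branch is singular.

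As the clusters in types (b) and (c) are closed, the residues of $\xi$ add up to zero in every cluster. So the sections in $T$ lie in $I$. By $(*)$ the colength of $I$ is $\delta$. By $\delta$-very ampleness and a dimension count, $T$ is the space of all sections lying in $I$.

Applying $(*)$ again, the forms $\xi$ lie in no proper $\mathcal O_C$-submodule of $\pi_*\omega_{\hat C}$. We use this in three ways.

First, linear conditions on the residues at $p$ define a submodule. So the residues of the forms $\xi$ at $p$ satisfy no relations beyond those defining $\omega_{\hat C}$. This proves (iii). It also shows that each branch is a cluster in types (a), (d), (e). In type (b) the residues span at most a line, while each cluster has at least two branches. So there is a single cluster, with exactly two branches.

Second, in types (a), (d), (e), linear conditions on the values at the origins of the branches define a submodule. So these values are arbitrary. In type (a), this makes the vectors $\gamma'(0)$ linearly independent, so $C$ is smooth or nodal. In type (d) it gives $\operatorname{ord}z=1$. In type (e) it shows that the branches are smooth.

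Third, suppose that a branch in type (b) is singular. Then the coefficient of $\zeta^0d\zeta$ in $\xi$ vanishes. This condition defines a proper submodule, because no element of $\mathcal O_C$ has a linear term on such a branch. So both branches are smooth. $\square$

**Corollary 4.2.** *Let $C_K$ be a $\delta$-nodal curve on $S_K$ specializing to $C$, and let $g:D\to C$ be the stable limit of its normalization. Put two branches at $p$ in the same cluster when their origins lie in the same connected component of $g^{-1}(p)$. Then Proposition 4.1 applies to this clustering, and every connected curve contracted by $g$ has arithmetic genus $0$.*

**Proof.** The map $g$ has degree one over each component of $C$, and $\chi(\mathcal O_D)=\chi(\mathcal O_C)+\delta$. On the other hand
$$\chi(\mathcal O_D)=\chi(\mathcal O_{\hat C})-\sum p_a(Z),$$
where $Z$ ranges over the maximal connected contracted curves. So the weight is $\delta+\sum p_a(Z)$.

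Let $\mathcal D$ be the stable model over $R$. The clusters at $p$ correspond to the connected components of the base change of $\mathcal D$ to $\hat S_p$. Lemma 3.4, applied to the images of these components, shows that the clusters are closed in types (b) and (c). Hence Proposition 4.1 applies, and $\sum p_a(Z)=0$. $\square$

## 5 – Local smoothings

### 5.1 – Sheets

Let $C$ be a simple curve with a clustering, and $p\in C$. A *smoothing* at $p$ is a proper map $g:\mathcal D\to\hat S_p$ with the following properties:

- $\mathcal D$ is a flat family of nodal curves over $R$, with smooth generic fibre;
- the central fibre of $g$ is a stable map, of degree one over each branch of $C$;
- the connected components of $g^{-1}(p)$ are points or curves of arithmetic genus $0$, and they induce the given clustering.

We regard smoothings up to isomorphism over $\hat S_p$. By Grothendieck's existence theorem, it is the same to give their completions along $g^{-1}(p)$. By uniqueness of stable models, a smoothing is determined by its image.

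Suppose that the image $\mathcal C$ is a Cartier divisor. Its central fibre is then $C$. The sheaf $g_*\mathcal O_{\mathcal D}$ is flat, with central fibre $\pi_*\mathcal O_{\hat C}$. So $g_*\mathcal O_{\mathcal D}/\mathcal O_{\mathcal C}$ is a free $R$-module of rank $\delta_p$. Thus:

(5.1) *The generic fibre of $\mathcal C$ has total $\delta$-invariant $\delta_p$.*

The liftings of a relative Cartier divisor from $R/\tau^j$ to $R/\tau^{j+1}$ form a torsor under $\hat{\mathcal O}_{C,p}$. Since $S_0$ has depth two, such divisors are determined by their restrictions to the complement of $p$.

Suppose then that two smoothings with Cartier images agree modulo $\tau^j$, and differ modulo $\tau^{j+1}$ by a vector field $v$ along the punctured branches. Their images agree modulo $\tau^j$. As in (4.1), they differ modulo $\tau^{j+1}$ by $\iota_v\sigma$, up to sign.

**Definition 5.1.** A *sheet* is a non-empty set of smoothings with Cartier images, such that:

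- the set of these images is $\tau$-adically closed;
- for each image $\mathcal C$ and each $j\geqslant1$, the images congruent to $\mathcal C$ modulo $\tau^j$ form, modulo $\tau^{j+1}$, exactly one coset of $\hat I_p$.

**Proposition 5.2.** *Assume that the clusters are closed in types (b) and (c), that (i) and (ii) of Proposition 4.1 hold, and that the coefficients of each cluster at a triple point are general subject to (2.1).*

*If the clustering is not admissible at $p$, there is no smoothing at $p$. If it is admissible at $p$, the smoothings with Cartier image form a disjoint union of $\mu_p$ sheets.*

**Proof, except in type (c).**

(a) The smooth branches are deformed independently and arbitrarily. This gives one sheet.

(b) Fix coordinates on the two branches in which $x=\zeta_1^m$ and $y=\zeta_2^m$. By stability, the central fibre of a smoothing consists of the two branches meeting at a node. Extracting $m$-th roots of units, we find unique lifts of $\zeta_1,\zeta_2$ such that
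$$\mathcal D=\operatorname{Spec}R[[\zeta_1,\zeta_2]]/(\zeta_1\zeta_2-\rho),\qquad x=\zeta_1^m,\quad y=\zeta_2^m,\quad\rho^m=t .$$
There are $m$ choices of $\rho$, and the lift of $z$ is arbitrary. The images are Cartier by Lemma 3.4. Changing $z$ by $\tau^jh$ gives the form $\pm h\,dx/x$, which ranges over $\omega_{\hat C}$. So there are $m$ sheets.

(d) Write $z^n+t=\prod_{l=1}^n(z-z_l)$ over $R$. Each branch $B$ deforms to a disc $\operatorname{Spec}R[[z]]$. As $R[[z]]$ is factorial, we have on this disc
$$x=h_B(z)\prod_{l\in M_B}(z-z_l),$$
where $|M_B|=\operatorname{ord}_Bx$, and $h_B$ is a unit with prescribed reduction. Conversely, any such data give a smoothing.

Let $W_B$ be the image of the disc, and set $P_l=\{x=z-z_l=0\}$. The function $x-h_B\prod_{l\in M_B}(z-z_l)$ has divisor $W_B+\sum_{l\in M_B}P_l$. So $\sum W_B$ is Cartier if and only if $\sum n_lP_l$ is, where $n_l$ is the number of sets $M_B$ containing $l$.

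This happens exactly when all $n_l$ are equal. Indeed $\sum P_l$ is the divisor of $x$, so we may assume that the least $n_l$ is $0$. For this $l$, the divisor meets the surface $\{y=z-z_l=0\}$ at most at the origin. If it is Cartier, it must therefore be zero.

Finally, varying $h_B$ gives the forms $(\dot h_B/h_B)\,dz$, which are all the regular forms on the branch. So each allowed choice of $(M_B)$ gives one sheet.

(e) A branch in $y=0$ deforms to a disc $\operatorname{Spec}R[[\zeta]]$. On it, $x$ is prime to $\tau$ and divides $tz$, hence divides $z$. As the branch is smooth, this forces $\operatorname{ord}x=1$. So there is no smoothing unless the clustering is admissible.

In the admissible case, the deformations of this branch are $z=xh(x)$, $y=th(x)$, with $h$ an arbitrary lift of a given series. The other side is symmetric. Since $C$ is Cartier, there is the same number $k$ of branches on each side. The image is the divisor of
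$$z^{-k}\prod_{i=1}^k\bigl(z-xh_i(x)\bigr)\bigl(z-yh'_i(y)\bigr),$$
so it is Cartier. Varying $h$ gives the forms $\dot h\,dx$. There is one sheet. $\square$

### 5.2 – The case of a triple point

We now prove Proposition 5.2 in type (c). All images are Cartier by Lemma 3.4, and different clusters are smoothed independently. So it is enough to treat a single closed cluster $\mathbf B$, with $k\geqslant3$ branches. Write $d=d(\mathbf B)$.

**Step I: logarithmic gluings.** Give $S$ and $\operatorname{Spec}R$ the logarithmic structures defined by their central fibres. A smoothing is a logarithmic map, when its source is given the structure defined by its own central fibre.

Its restriction to the closed logarithmic point of $\operatorname{Spec}R$ is what we call a *gluing*. This is a stable logarithmic map $g:D\to S$ over $\Delta$, where $D$ consists of the normalized branches, attached to a tree $Z$ of rational curves contracted to $p$. Isomorphisms of gluings are the identity on the branches.

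Conversely, any lifting of a gluing to $R$ is a smoothing. We must show that there is no gluing unless $\mathbf B$ is balanced, that there are $dN(\mathbf B)$ gluings if it is, and that the liftings of each one form a sheet.

A logarithmic map to $S$ is given by three sections of the logarithmic structure of $D$, lying over $x,y,z$, with product $\tau^e$. On a branch in $z=0$, choose a coordinate $\zeta$ and write
$$x=\alpha\zeta^a\eta_x,\qquad y=\beta\zeta^b\eta_y,\qquad\eta_x(0)=\eta_y(0)=1.$$
Set $\eta_z=(\eta_x\eta_y)^{-1}$, and do the same on the other branches. Extended by $1$ on $Z$, these give three units on $D$ with product $1$.

Dividing the three sections by these units is a bijection from the gluings of $\mathbf B$ to the gluings of the parametrized monomial branches
$$\zeta\mapsto(\alpha\zeta^a,\beta\zeta^b,0).\tag{5.2}$$
It changes neither the coefficients $c_B$ nor the complex $E_g|_Z$.

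**Step II: a toric model.** The triangle $\Theta$ and the half-lines $e_B-\mathbf R_{\geqslant0}u_B$ cut $\Pi$ into convex polyhedra. This is because there is at least one half-line at each vertex, and it points into the angle opposite to $\Theta$. The cones over these polyhedra define a proper toric degeneration $X\to\mathbf A^1$. The chart corresponding to $\Theta$ is $\mathbf A^3$, with $t=xyz$.

Let $\mathcal M$ be the stack of stable logarithmic maps of genus $0$ to $X/\mathbf A^1$, with one marked point $q_B$ of contact order $-u_B$ for each $B$. We keep only the open part where $q_B$ lands in the chart of the corresponding half-line. On that chart $\chi_B$ is invertible, so there is a map
$$\operatorname{ev}=(\chi_B(q_B))_B:\ \mathcal M\to(\mathbf C^*)^k .$$
The relative logarithmic tangent bundle of $X$ is trivial. Hence $\mathcal M$ is log smooth over $\mathbf A^1$, of relative dimension $k-1$.

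The image of $\operatorname{ev}$ lies in the variety $P$ defined by (2.2), which is a translate of a connected torus of dimension $k-1$. By log smoothness, it suffices to check this for maps $\phi$ from a punctured line to the torus $xyz=t$, with $t\ne0$. Such a map is a $d$-th power $\psi^d$. Weil reciprocity for two coordinates of $\psi$ gives
$$\prod_B\bigl(-\chi_B(\psi(q_B))\bigr)^{w_B/d}=1;$$
for the signs, use $ab\equiv a+b+\gcd(a,b)\pmod2$ and $\sum u_B=0$. The $d$-th power of this relation is (2.2).

Each branch (5.2) extends to a map $\mathbf P^1\to X$, with contact order $-u_B$ at infinity. Thus a gluing gives a point $\bar g:\bar D\to X$ of $\mathcal M$, with $\operatorname{ev}(\bar g)=c:=(c_B)$. In particular there is no gluing unless $\mathbf B$ is balanced. We assume from now on that it is, so that $c$ is a general point of $P$.

Apply generic smoothness to $\operatorname{ev}$ on each logarithmic stratum of the central fibre of $\mathcal M$. It shows that the relative logarithmic differential of $\operatorname{ev}$ is onto at all points over $(c,0)$. By dimension it is bijective there. Thus:

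(5.3) *The map $\mathcal M\to P\times\mathbf A^1$ is log étale at all points over $(c,0)$.*

**Step III: the number of gluings.** By (5.3), each $\bar g$ lifts uniquely to $R$ with $\operatorname{ev}=c$. The generic fibre of the lift is a map $\phi$ from a line with $k$ punctures to the torus $xyz=t$ over $K$. Its tropicalization is a tropical curve of type $\mathbf B$ with all moments zero. The vertices of this curve are interior to $\Theta$, because $Z$ is contracted to the origin.

Conversely, let $\phi$ be such a map, with $\operatorname{ev}(\phi)=c$ and with all vertices interior to $\Theta$. Each leg passes through its vertex $e_B$, and then follows the corresponding half-line. So the stable limit of $\phi$ consists of a tree contracted to the origin, together with the monomial curves (5.2).

The map $\bar g$ has no automorphisms, since they would lift to $\phi$, and $k\geqslant3$. The cover (5.2) has $w_B$ automorphisms. So each $\phi$ comes from exactly $\prod w_B$ gluings.

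It remains to count the maps $\phi$. All maps with the given orders at the punctures form a variety isomorphic to $M_{0,k}\times\mathbf G_m^2$. Its tropicalization is the space of tropical curves of type $\mathbf B$. The components of $\operatorname{ev}$ are invertible functions, hence monomials on the intrinsic torus. So the condition $\operatorname{ev}=c$ is cut out by a general translate of a subgroup.

By Proposition 3.3, the number we want is the number of inner curves with moments $\lambda\varepsilon_B$. Each is counted with the lattice index of the tropicalization of $\operatorname{ev}$, regarded as a map to $P$.

Fix a trivalent type. Consider the map sending the edge lengths and the position of one vertex to $k-1$ of the moments. Its determinant has absolute value $\prod_v|\det(u_v,u'_v)|$. This is clear for $k=3$. For $k>3$, replace two legs $B,B'$ with a common vertex by a single leg, of moment $m_B+m_{B'}$. The length of the edge that disappears enters $m_B$ with coefficient $\pm\det(u_B,u_{B'})$, and one concludes by induction.

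In terms of moments, the cocharacter lattice of $P$ is
$$\Bigl\{(m_B):\ m_B\in w_B\mathbf Z,\ \sum m_B=0\Bigr\}.$$
It has index $\prod w_B/d$ in the lattice of all integral vectors with sum zero. So there are $dN(\mathbf B)/\prod w_B$ maps $\phi$, and $dN(\mathbf B)$ gluings. This also shows that $N(\mathbf B)$ is independent of $(\varepsilon_B)$.

**Step IV: each gluing gives a sheet.** On each added component $\mathbf P^1$ of $\bar D$, both terms of $E_{\bar g}$ are trivial bundles. The kernel of $E_{\bar g}\to E_{\bar g}|_Z$ is therefore made of copies of $\mathcal O_{\mathbf P^1}(-1)$. Using Step I, we get
$$\mathbb H^i(E_g|_Z)=\mathbb H^i(E_{\bar g}|_Z)=\mathbb H^i(E_{\bar g}).$$
These groups vanish for $i=0$ by stability, and for $i=2$ because $H^1(\mathcal O_{\bar D})=0$.

A class in $\mathbb H^1(E_g|_Z)$ gives a logarithmic normal vector $v$ at the origin of each branch, and thereby a residue of $\iota_v\sigma$. On $\bar D$ the normal field is constant along each added component. So this residue is $w_B\,d\log\operatorname{ev}_B$, up to a global sign. By (5.3), the residues identify $\mathbb H^1(E_g|_Z)$ with the space of $k$-tuples of sum zero.

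Now return to $D$. On each branch, $T_D\to g^*T$ vanishes nowhere, and $\sigma$ identifies its cokernel with the forms having at most a simple pole. The kernel of $E_g\to E_g|_Z$ therefore has hypercohomology only in degree $1$. That group is the module $\omega_{\tilde{\mathbf B}}$ of regular forms on the normalized branches. Hence $\mathbb H^0(E_g)=\mathbb H^2(E_g)=0$, and there is an exact sequence
$$0\to\omega_{\tilde{\mathbf B}}\to\mathbb H^1(E_g)\to\mathbb H^1(E_g|_Z)\to0 .$$
Consequently $v\mapsto\iota_v\sigma$ maps $\mathbb H^1(E_g)$ isomorphically onto the completed stalk of $\omega_{\hat C}$ at the cluster.

So $g$ lifts to all orders, and the liftings at each order form a torsor under this module. By induction on $j$, two liftings agree modulo $\tau^j$ exactly when their images do. The liftings of $g$ to $R$ thus form a sheet. This ends the proof of Proposition 5.2. $\square$

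## 6 – The limit Severi varieties

Trivialize $f_*\mathcal L$, so that a linear subspace $\Lambda\subset|\mathcal L_0|$ extends to a constant family. The following statement requires no positivity.

**Proposition 6.1.** *Let $C\in|\mathcal L_0|$ be a simple curve with a clustering of weight $\delta$. Let $\Lambda$ be a linear space through $C$ such that $T_C\Lambda\to H^0(\mathcal L_0\otimes\mathcal O_C/I)$ is bijective. Choose a sheet at each point of positive weight. Then exactly one member of $\Lambda(R)$ reduces to $C$ and is, at each of these points, the image of a smoothing in the chosen sheet.*

**Proof.** We construct it modulo $\tau^j$ by induction on $j$, the case $j=1$ being given. Take any lifting modulo $\tau^{j+1}$ in $\Lambda$. At each $p$ its germ differs from the liftings allowed by the sheet by a well defined class in $\mathcal O_{C,p}/I_p$. A unique correction in $\tau^jT_C\Lambda$ removes all these classes. The sheets are $\tau$-adically closed, so the limit has the required property. $\square$

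**Proof of Theorem B.** The bundle $\mathcal L_K$ is $\delta$-very ample, by properness of the relative Hilbert scheme of points. So $\mathcal V_\delta$ and its central fibre have pure codimension $\delta$.

Let $V\subset|\mathcal L_0|$ be any irreducible subvariety of codimension $\delta$, and let $\Lambda$ be a general linear space of dimension $\delta$. It meets $V$ transversely at a general point $C$. Constant subspaces are Zariski dense in the Grassmannian over $K$, so Proposition 3.1 applies to $\Lambda_K$. By conservation of number, the multiplicity of $V$ in the limit is the number of $\delta$-nodal curves in $\Lambda_K$ that specialize to $C$.

Suppose that there is such a curve. By Corollary 4.2, its stable model defines a clustering satisfying Proposition 4.1, and a smoothing with Cartier image at each point. The coefficients at the triple points are general, by Proposition 4.1 (iii). So the clustering is admissible, by Proposition 5.2.

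Now suppose that the general member $C$ of $V$ is admissible of weight $\delta$. By Proposition 4.1 the clustering is unique, and the transversality of $\Lambda$ to $V$ is the hypothesis of Proposition 6.1. By Proposition 5.2, there are $\mu(V)$ ways of choosing a sheet at each point of positive weight.

As we have just seen, each $\delta$-nodal curve in $\Lambda_K$ specializing to $C$ determines such a choice. Conversely, each choice comes from a unique member of $\Lambda(R)$. By (5.1), its generic fibre has total $\delta$-invariant at least $\delta$, so it is $\delta$-nodal by Proposition 3.1. The multiplicity of $V$ is therefore $\mu(V)$. $\square$

Taking degrees, we obtain a degeneration formula for the numbers of nodal curves.

**Corollary 6.2.** *Under the hypotheses of Theorem B, one has $\deg V_\delta(S_t,\mathcal L_t)=\sum_V\mu(V)\deg V$ for general $t$.*

## 7 – Application to the existence of good models

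We recall what we need from [CD]. A *semistable model* of $f$ is a semistable family $\tilde S\to\Delta$, with a birational morphism to the base change of $S$ by $t=s^r$ which is an isomorphism over $\Delta^*$. The Severi varieties have a limit in the Hilbert scheme of $\tilde S_0$.

Certain components of this limit are called *regular*. The general member of a regular component is a reduced curve that avoids the triple points. It has nodes on the components of $\tilde S_0$ and tacnodes along the double curves, an $m$-tacnode being the limit of $m-1$ nodes. The multiplicity of the component is the product of the integers $m$.

The push-forward to $|\mathcal L_0|$ of the sum of the regular components, with their multiplicities, is at most the cycle of Theorem B. The model is *$\delta$-good* if equality holds.

**Proof of Theorem C.** Suppose that $S_0$ has no triple point. By Theorem B, all components of the limit parametrize curves with only nodes and tacnodes, in the expected codimension. These are regular, so $S$ is a good model of itself.

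Suppose now that $p$ is a triple point, and let $\Gamma$ be a double curve. As $\mathcal L$ is sufficiently ample, there are subvarieties $V',V''\subset|\mathcal L_0|$ of codimension $\delta$ as follows:

- the general member of $V'$ has $\delta-1$ nodes at smooth points of $S_0$, and passes through $p$ with general linear part;
- the general member of $V''$ has $\delta-1$ such nodes, and a $2$-tacnode at a general point $q$ of $\Gamma$.

By Theorem B they are components of the limit, of multiplicities $3$ and $2$. Assume that $\tilde S$ is a good model, with base change of order $r$. Then there are regular components $\tilde V',\tilde V''$ mapping onto $V',V''$.

Suppose first that $r\geqslant2$. Near $q$ the base-changed family is $xy=s^r$, and there is a crepant exceptional divisor $E$ over it which dominates $\Gamma$. This divisor is a component of $\tilde S_0$. Indeed the base-changed family has canonical singularities and $\tilde S$ is smooth, so every divisor exceptional over $\tilde S$ has positive discrepancy.

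Let $G$ be the equation of a general member of $V''$. Its pull-back to $E$ is the pull-back of $G|_\Gamma$, which is non-zero and has a double zero at $q$. As $q$ is general, the fibre of $E\to\Gamma$ over $q$ lies in no other component of $\tilde S_0$. So the general member of $\tilde V''$ contains this fibre twice. It is not reduced, a contradiction.

Hence $r=1$. Near a general point of $V'$, each nodal curve has exactly one node close to $p$. This node is a critical point of the equation $\alpha x+\beta y+\gamma z+\cdots$ on the surface $xyz=t$. So $\alpha x$, $\beta y$ and $\gamma z$ agree to first order there, and the coordinate $x$ of the node satisfies $x^3=t\cdot(\text{unit})$.

It follows that $t$ has order divisible by $3$ along every divisor dominating $V'$, on any normal birational model of $\mathcal V_\delta$. The multiplicity of $\tilde V'$ is therefore divisible by $3$. Its general member must then have an $m$-tacnode with $m\geqslant3$, which is the limit of at least two nodes. But the $\delta$ nodes have distinct limits already on $S_0$, a contradiction. $\square$

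**Remark 7.1.** The second part of the proof uses only the existence of $V'$ and $V''$. It applies for instance to the quartics degenerating to a tetrahedron, with $\mathcal L=\mathcal O(2)$ and $\delta=1$. For $\mathcal O(1)$ there is no component $V''$, since a plane tangent to an edge contains it. This is why the base change of order $6$ made in [CD] is not obstructed.
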